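\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\Or}{{\rm O}}
\newcommand{\MD}{{\rm MD}}
\newcommand{\End}{{\rm End}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\br}{\overline{\rho}}
\newcommand{\bL}{\overline{L}}
\newcommand{\wL}{\widetilde{L}}
\newcommand{\wI}{\widetilde{I}}
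\newcommand{\wG}{\widetilde{G}}
\newcommand{\wQ}{\widetilde{Q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title[The monodromy of the Dwork family modulo arbitrary ideals]
{The monodromy of the Dwork family modulo arbitrary ideals and its mod 2 Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{The Dwork family, residual monodromy, congruence closure, Galois representations}

\begin{document}

\begin{abstract}
We determine the monodromy of the rank $n$ symplectic summand of the Dwork family of odd degree $N$ modulo every ideal of its coefficient ring, for all even $n$ with $4\le n<N$. In characteristic two the image is an orthogonal group of explicit sign, apart from two series of symmetric groups. This proves a conjecture of Yamauchi. If $N>n+1$, a further constraint appears modulo $4$. If $N=n+1$, we also treat the primes dividing $N$ and give a closed formula for the index of the closure of the monodromy in $\Sp_n(\widehat{\Z})$. In the symmetric cases we describe the mod $2$ Galois representation of every fiber by a trinomial.
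\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The subject of this paper is the image of the monodromy of the Dwork family modulo an arbitrary ideal. The question comes from potential automorphy. Harris, Shepherd-Barron and Taylor \cite{HSBT} realize a residual symplectic Galois representation in a fiber of the family, and for this they need the monodromy modulo a large prime to be full. Barnet-Lamb, Geraghty, Harris and Taylor \cite{BGHT} used summands with real cyclotomic coefficients and proved fullness modulo every odd prime of the coefficient ring. Motivated by $2$-adic automorphy lifting theorems, Yamauchi \cite{Y} took up the primes above $2$. He reduced the possible images to a short list and conjectured the answer for the summand with rational coefficients.

We fix an odd integer $N$, an even integer $n$ with $4\le n<N$, and a primitive $N$-th root of unity $\zeta\in\C$. Put
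$$\cO=\Z[\zeta+\zeta^{-1}]\ \text{ if }N>n+1,\qquad \cO=\Z\ \text{ if }N=n+1,\qquad R=\cO[1/N].$$
Consider the family
$$X_1^N+\cdots+X_N^N-NtX_1\cdots X_N=0$$
over $T_0=\mathbb{A}^1\setminus\mu_N$. Let $V_B$ be the rank $n$ summand of its middle cohomology defined in \cite[Section 4]{BGHT} and \cite[Section 2]{Y}. It is a local system of $R$-modules with a perfect alternating pairing. For $N=n+1$ it is the part fixed by the diagonal symmetries, as in \cite{HSBT}, and we do not extend its scalars. Let
$$\rho_t:\pi_1(T_0(\C),t)\lra\Sp(V_{B,t})\simeq \Sp_n(R)$$
be the monodromy representation. For a non-zero prime $\la$ of $R$ with residue field $k_\la$, let $\MD_\la=\MD(N,n,k_\la)$ be the image of $\rho_t$ modulo $\la$.

For $\la\mid2$, Yamauchi proved that $\MD_\la$ is one of $\Sp_n(k_\la)$, $\Or^\pm_n(k_\la)$, $S_{n+1}$ and $S_{n+2}$ \cite[Theorem 1.1]{Y}. For $N=n+1$ he conjectured which group occurs \cite[Conjecture 1.2]{Y}. He checked this by computer for $n\le120$ and proved it when $n$ is a power of $2$. Our first theorem decides between these groups for all $N$ and $n$. Its first part is the conjecture.

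\begin{thm}\label{main1}
Let $\la\mid 2$ and $q=\sharp k_\la$.
\begin{enumerate}
\item If $N=n+1$, then
$$\MD_\la=\begin{cases}
S_{n+1}&\text{if $n$ is a power of $2$},\\
S_{n+2}&\text{if $n+2$ is a power of $2$},\\
\Or^+_n(\F_2)&\text{for all other $n\equiv0,6\bmod 8$},\\
\Or^-_n(\F_2)&\text{for all other $n\equiv2,4\bmod 8$}.
\end{cases}$$
The symmetric groups act by their standard representations.
\item If $N>n+1$, then $\MD_\la=\Or^\ve_n(k_\la)$. Here $\ve=-1$ if $n\equiv2\bmod4$ and $q\equiv-1\bmod N$, and $\ve=+1$ otherwise.
\end{enumerate}
\end{thm}

In particular the monodromy always preserves a quadratic form $Q$ modulo $2$, and $\Sp_n(k_\la)$ never occurs. This corrects \cite[Proposition 2.12]{Y}, where $\Sp_4(k_\la)$ is asserted for $n=4$ and $N>5$. See Remark \ref{correction} for a direct check.

Theorem \ref{main1} does not give the image modulo a power of $\la$, or modulo a product of primes. The next theorem gives the image modulo every non-zero ideal of $R$.

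\begin{thm}\label{main2}
The closure of ${\rm Im}(\rho_t)$ in $\prod_{p\nmid N}\Sp_n(\cO\otimes\Z_p)$ is the product of its projections $\G_p$, and these are as follows.
\begin{enumerate}
\item If $p$ is odd, then $\G_p=\Sp_n(\cO\otimes\Z_p)$.
\item If $N=n+1$, then $\G_2$ is the inverse image of $\MD_{(2)}$ in $\Sp_n(\Z_2)$.
\item Suppose $N>n+1$. Let $\Theta\subset\Sp_n(\cO\otimes\Z_2)$ be the group of elements preserving $Q$ modulo $2$, and let $\psi:\Theta\to\cO/4\cO$ be the homomorphism of Proposition \ref{character}. Then
$$\G_2=\psi^{-1}(\Z/4\Z).$$
This group contains the principal congruence subgroup of level $4$ but not that of level $2$. Its index in $\Sp_n(\cO\otimes\Z_2)$ is $2^{\varphi(N)/2-2}(q^n+\ve q^{n/2})^r$, where $r$ is the number of primes of $\cO$ above $2$.
\end{enumerate}
\end{thm}

If $N=n+1$, the monodromy group is conjugate to a subgroup of $\Sp_n(\Z)$, so one can also ask about the primes dividing $N$. The group is generated by the transvections along $N$ vanishing cycles $v_i$, $i\in\Z/N\Z$ (see Section \ref{lattice}). For an odd integer $M\geq 1$ put $z_p(M)=\prod_{j=1}^{(M-1)/2}(1-p^{-2j})$.

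\begin{thm}\label{main3}
Let $N=n+1$. The closure of ${\rm Im}(\rho_t)$ in $\Sp_n(\widehat\Z)$ is the product of its projections $\G_p$ over all primes. For $p\mid N$, the group $\G_p$ consists of all symplectic transformations of the form
$$x\longmapsto x+\sum_{i,j\in\Z/N\Z}a_{ij}\pr{x}{v_j}v_i,\qquad a_{ij}\in\frac{N}{\gcd(N,i-j)}\Z_p.$$
The index of the closure in $\Sp_n(\widehat\Z)$ is
$$[\Sp_n(\F_2):\MD_{(2)}]\cdot\Bigg(\frac{N^{N-2}}{\prod_{k=1}^{n/2}\gcd(N,k)}\Bigg)^{N}\cdot\prod_{p^a\parallel N}\frac{z_p(N)}{z_p(N/p^a)^{p^a}}.$$
\end{thm}

Such indices have been computed by machine for hypergeometric groups of rank $4$ and $6$ \cite{HS}, \cite{DFH}. For $N=5$ the formula agrees with the value in \cite{DFH} (Remark \ref{quintic}). For $N>n+1$ the primes dividing $N$ are inverted in the definition of $V_B$, and we make no claim about them.

Finally we turn to Galois representations. For a number field $K\supset\cO$, a point $t\in T_0(K)$ and a prime $\la\mid2$, let $\rho_{t,\la}$ be the representation of $G_K$ on the fiber at $t$ of the $\la$-adic counterpart of $V_B$. Let $\br_{t,\la}$ be its reduction.

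\begin{thm}\label{main4}
\begin{enumerate}
\item The image of $\br_{t,\la}$ is conjugate to a subgroup of $\MD_\la$ for every $t\in T_0(K)$, and to $\MD_\la$ itself for $t$ outside a thin set.
\item Let $N=n+1$, and suppose that $n$ or $n+2$ is a power of $2$. Put
$$F_t(x)=\begin{cases}nx^{n+1}-(n+1)tx^n+1&\text{in the first case},\\
x^{n+2}-(n+2)x+(n+1)t&\text{in the second case}.\end{cases}$$
For every $t\in T_0(K)$, the representation $\br_{t,2}$ is the action of $G_K$ on the roots of $F_t$ followed by the standard representation.
\item Let $N=n+1$ and $K=\Q$. For $t$ outside a thin set, the image of $\rho_{t,2}$ is the inverse image of $\MD_{(2)}$ in $\GSp_n(\Z_2)$.
\end{enumerate}
\end{thm}

The first case of (2) is proved in \cite[Theorem 1.4]{Y} under the hypothesis that $F_t$ has Galois group $S_{n+1}$, following work of Tsuzuki and Yamauchi for $n=4$. For $n=6$, the polynomial $x^8-8x+7t$ takes the place of the polynomial of degree $28$ in \cite[Appendix A]{Y}.

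We mention the other work on which we build. Theorem \ref{main2}(1) is a mild extension of \cite[Corollaries 4.7 and 4.8]{BGHT}. Like \cite{BGHT} and \cite{Y}, we use Levelt's rigidity theorem and the classification of groups generated by transvections. Invariant quadratic forms, and statements of the shape of Theorem \ref{main2}(2), are familiar from the vanishing lattices of Janssen \cite{Ja} and from the universal families of hypersurfaces \cite{Be}. For the split form over $\Z_2$, the analogue of $\psi$ is the square of the theta multiplier, which Johnson and Millson \cite{JM} constructed algebraically. In rank two, Calegari \cite{Ca} has computed adelic closures of triangle groups. For congruences between hypergeometric families and for trinomial covers, see \cite{RRV}.

The paper is arranged as follows. Section \ref{DFI} sets up a lattice of vanishing cycles and proves Theorem \ref{main1}. Sections \ref{DFII} and \ref{DFIII} treat the primes not dividing $N$ and those dividing $N$, respectively. Theorem \ref{main4} is proved in Section \ref{GR}.

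\subsection{Notation}
Let $E$ be a free module of finite rank with an alternating form, possibly degenerate. Then $E\otimes E$ is a ring (possibly without unit) with an anti-involution, and it acts on $E$, by
$$(u\otimes w)(u'\otimes w')=\pr{u'}{w}\,u\otimes w',\quad (u\otimes w)^*=-w\otimes u,\quad (u\otimes w)x=\pr{x}{w}u.$$
If the form is perfect, this ring is $\End(E)$ and $*$ is the adjoint. We write $u\cdot w=u\otimes w+w\otimes u$ and $\tau_w=1+w\otimes w$. For a ring $J$ with anti-involution, we adjoin a unit and put
$$J^-=\{Y\in J\mid Y^*=-Y\},\qquad U(J)=\{\gamma\in1+J\mid\gamma\gamma^*=\gamma^*\gamma=1\}.$$
Thus $(E\otimes E)^-$ consists of the symmetric tensors. For $\gamma\in U(E\otimes E)$ we have $\gamma(u\otimes w)\gamma^{-1}=\gamma u\otimes\gamma w$.

The standard representation of $S_\nu$ is the space of vectors in $\F_2^\nu$ with coordinate sum zero, taken modulo $(1,\dots,1)$ if $\nu$ is even.

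\section{The Dwork family I: residual monodromy}\label{DFI}

\subsection{The vanishing cycles}\label{lattice}
Let $S=\{\frac{N-n+1}{2},\dots,\frac{N+n-1}{2}\}\subset\Z/N\Z$, so that $S=-S$ and $0\notin S$. Put
$$f=(X-1)^n,\qquad g=\prod_{j\in S}(X-\zeta^j).$$
Both are palindromic polynomials in $\cO[X]$ with constant term $1$. Hence $P=f\cdot(1-X^N)/g$ has the form $1+\sum_{k=1}^{N-1}c_kX^k-X^N$ with $c_{N-k}=-c_k$. Put $c_0=0$ and read the indices modulo $N$. Then
\begin{equation}\label{series}
f/g=1+\sum_{k\ge1}c_kX^k.
\end{equation}
If $N=n+1$, then $P=(1-X)^N$ and $c_k=(-1)^k\binom Nk$ for $0<k<N$.

Give $\wL=\cO[X]/(X^N-1)$, with basis $e_i=X^i$, the alternating form $\pr{e_i}{e_j}=c_{j-i}$. Then $\pr{x}{e_j}$ is the coefficient of $X^j$ in $xP$ modulo $X^N-1$. So the form descends to
$$L=\cO[X]/(g).$$
Over a field in which $N$ is invertible, $f$ and $g$ are coprime, so $X^N-1$ divides $xP$ only if $g$ divides $x$. Thus the form on $L\otimes R$ is perfect.

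Let $v_i\in L$ be the image of $e_i$, and let $B$ be multiplication by $X$. Put
$$\tau_i=\tau_{v_i}=B^i\tau_0B^{-i},\qquad A=B\tau_0,\qquad \G=\langle\tau_i\mid i\in\Z/N\Z\rangle.$$
Since $A=B+Bv_0\otimes v_0$, we get from (\ref{series})
\begin{equation}\label{det}
\det(1-XA)=g(X)\big(1-\pr{(1-XB)^{-1}XBv_0}{v_0}\big)=f(X).
\end{equation}
So $A$ and $B$ have characteristic polynomials $f$ and $g$.

We need Levelt's theorem \cite[Theorem 3.5]{BH} over an arbitrary field. The usual proof applies.

\begin{lem}\label{levelt}
Let $A',B'$ be invertible $n\times n$ matrices over a field, with coprime characteristic polynomials and with $A'-B'$ of rank one. Then they are simultaneously conjugate to their companion matrices.
\end{lem}
\begin{proof}
Choose $x\ne0$ such that $x,A'x,\dots,A'^{n-2}x$ lie in the hyperplane $\ker(A'-B')$. Then $A'^jx=B'^jx$ for $0\le j<n$. If these $n$ vectors were dependent, they would span a non-zero stable subspace on which $A'=B'$, contrary to coprimality. So they form the required basis.
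\end{proof}

We write $L_\la=L\otimes\cO_\la$ and $\bL_\la=L/\la L$.

\begin{lem}\label{model}
Let $\la$ lie above a prime $p\nmid N$.
\begin{enumerate}
\item The groups $\G$ and $\langle A,B\rangle$ have the same image in $\GL(L/pL)$.
\item The $\G$-module $\bL_\la$ is absolutely irreducible.
\item There is a surjection $\pi_1(T_0(\C),t)\to\G$, independent of $\la$, for which $V_{B,t}\otimes\cO_\la\simeq L_\la$ as representations. The pairings correspond up to a unit.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The group $\G$ is normal in $\langle A,B\rangle$, and $A$ and $B$ have the same class in the quotient. Modulo $p$ the order of $A$ is a power of $p$, while $B^N=1$.

(2) Extend scalars and let $x\ne0$ lie in a stable subspace. Some $\pr{x}{v_i}$ is non-zero, so the subspace contains $v_i$. It is stable under $B$ by (1), so it contains every $v_j$.

(3) Let $\gamma_0,\gamma_1,\gamma_\infty$ be the usual generators of $\pi_1(\mathbb{P}^1(\C)\setminus\{0,1,\infty\})$, with $\gamma_0\gamma_1\gamma_\infty=1$. We use the following geometric fact \cite[Section 4]{BGHT} (see also \cite[Section 1]{HSBT} and \cite[Section 2.3]{Y}). Away from $t=0$, the local system $V_B\otimes\C$ is the pullback under $t\mapsto t^N$ of the representation sending $\gamma_\infty$ and $\gamma_0^{-1}$ to the companion matrices of $f$ and $g$.

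By Lemma \ref{levelt} we may replace these matrices by $A$ and $B$. Then $\gamma_1$ maps to $BA^{-1}=\tau_1^{-1}$. The group $\pi_1(T_0(\C)\setminus\{0\})$ is generated by $\gamma_0^N$ and the $\gamma_0^i\gamma_1\gamma_0^{-i}$, so its image is $\G$. The representations $V_{B,t}$ and $L$ are isomorphic over $\C$, hence over ${\rm Frac}(\cO)$. By (2), a stable $\cO_\la$-lattice and an invariant pairing are both unique up to a scalar.
\end{proof}

From now on we work with $L$ and $\G$.

\subsection{The quadratic form}
Since $\det(1-B)=g(1)$ is a unit of $R$, we may define a quadratic form on $L/2L$ by
$$Q(x)=\pr{(1-B)^{-1}x}{x}\in\cO/2\cO.$$
For $\la\mid2$ let $Q_\la$ be its component on $\bL_\la$.

\begin{prop}\label{quad}
The form $Q$ has polar form $\pr{\ }{\ }$, satisfies $Q(v_i)=1$, and is preserved by $\G$. It is the only $\G$-invariant quadratic form with this polar form. The sign of $Q_\la$ is $(-1)^{\lceil n/4\rceil}$ if $N=n+1$, and it is the sign $\ve$ of Theorem \ref{main1} if $N>n+1$.
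\end{prop}
\begin{proof}
The adjoint of $(1-B)^{-1}$ is $(1-B^{-1})^{-1}$, and the sum of these two operators is $1$. This gives the polar form. Putting $X=1$ in (\ref{det}) gives $\pr{(1-B)^{-1}Bv_0}{v_0}=1$. As $(1-B)^{-1}B=(1-B)^{-1}-1$, we get $Q(v_0)=1$. The form $Q$ is $B$-invariant, so $Q(v_i)=1$ for all $i$. Hence $Q(\tau_ix)=Q(x)+2\pr{x}{v_i}^2=Q(x)$. Two invariant forms on $\bL_\la$ with the same polar form differ by the square of an invariant linear form, which vanishes by irreducibility.

For the sign we use a standard criterion. Let $W$ be a maximal totally singular subspace over $\overline{k}_\la$, and let ${\rm Fr}$ be the Frobenius over $k_\la$. The sign is $+$ if and only if ${\rm Fr}$ preserves each of the two families of such subspaces, that is, if and only if $\dim W/(W\cap{\rm Fr}\,W)$ is even.

Over $\overline{k}_\la$ the eigenvalues of $B$ are $z^j$, $j\in S$, where $z$ has order $N$. Each eigenline is singular because $z^{2j}\ne1$. The lines for $j$ and $j'$ are orthogonal unless $j+j'=0$. So we may take for $W$ the sum of the lines with $j\in\Sigma=S\cap\{1,\dots,\frac{N-1}2\}$. The dimension in question is then $\sharp\{j\in\Sigma\mid qj\notin\Sigma\}$. If $N=n+1$, then $q=2$ and this number is $\lceil n/4\rceil$. If $N>n+1$, then $q\equiv1$ or $q\equiv-1$ modulo $N$, and the number is $0$ or $n/2$ accordingly.
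\end{proof}

\begin{rmk}\label{correction}
Let $n=4$ and write $g\equiv X^4+B_1X^3+B_2X^2+B_1X+1$ modulo $\la\mid 2$. Then $B_2=g(1)\ne0$ in $k_\la$. The two companion matrices in the proof of \cite[Proposition 2.12]{Y} send $(x_1,x_2,x_3,x_4)$ to
$$(x_4,x_1,x_2,x_3)\quad\text{and}\quad(x_4,\ x_1+B_1x_4,\ x_2+B_2x_4,\ x_3+B_1x_4).$$
Substitution shows that both preserve the non-zero form
$$(B_1^2+B_2)(x_1+x_2+x_3+x_4)^2+B_1B_2(x_1+x_3)(x_2+x_4)+B_2^2(x_1x_3+x_2x_4).$$

For every $n$, the form $Q$ also matters for the covers of $T_0$ in \cite[Section 2.4]{Y}. The scheme of all symplectic trivializations modulo $\la$ has $[\Sp_n(k_\la):\MD_\la]$ geometric components. In the orthogonal cases one gets a geometrically connected cover by requiring the trivializations to carry $Q_\la$ to a given form of the same sign.
\end{rmk}

\subsection{Monodromy groups}

\begin{lem}\label{separate}
Let $p\nmid N$. Two ring homomorphisms $\cO\to\overline{\F}_p$ which agree on the coefficients of $g$ are equal. In particular these coefficients generate $k_\la$ for each $\la\mid p$.
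\end{lem}
\begin{proof}
We may assume $N\ge n+3$. Extend the homomorphisms to $\Z[\zeta]$ by $\zeta\mapsto z$ and $\zeta\mapsto z^u$, where $z$ has order $N$, $\gcd(u,N)=1$ and $|u|<N/2$. The hypothesis says that $uS=S$. The set $(S+1)\setminus S$ has one element, so $(S+u)\setminus S$ has one element too. But $S$ is an interval of length $n$, so the latter set has $\min(|u|,n,N-n)$ elements. Hence $u=\pm1$. It follows that an automorphism of $k_\la$ which fixes the coefficients of $g$ is trivial.
\end{proof}

We use the following case of the classification due to McLaughlin, Wagner, Zalesskii--Serezhkin, Pollatsek and Kantor. See \cite[Theorem II]{Ka}, and the summaries in \cite[Theorem 1.4]{E} and \cite[Section 2]{BK}.

\begin{thm}\label{class}
Let $k$ be a finite field and $n\ge4$. Let $G\subset\Sp_n(k)$ be irreducible and generated by transvections, and suppose that it is not defined over a proper subfield. If $\sharp k$ is odd, then $G=\Sp_n(k)$. If $\sharp k$ is even, then $G=\Sp_n(k)$, or $G$ is the orthogonal group of a non-degenerate quadratic form on $k^n$, or $k=\F_2$ and $G$ is isomorphic to $S_{n+1}$ or $S_{n+2}$.
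\end{thm}

By Lemma \ref{model}, the group $\MD_\la$ is irreducible and contains $B$ modulo $\la$. So by Lemma \ref{separate} it satisfies the hypotheses of Theorem \ref{class}. For odd $\la$ we recover $\MD_\la=\Sp_n(k_\la)$, as in \cite[Corollary 4.7]{BGHT}.

\subsection{A proof of Theorem \ref{main1}}
By Proposition \ref{quad}, $\MD_\la\subset\Or(Q_\la)\subsetneq\Sp_n(k_\la)$. By the same proposition and Schur's lemma, every invariant non-degenerate quadratic form is a multiple of $Q_\la$. Hence either $\MD_\la=\Or(Q_\la)$, or $q=2$ and $\MD_\la$ is isomorphic to $S_{n+1}$ or $S_{n+2}$.

If $N>n+1$, then $N\ge7$ and $q\equiv\pm1\bmod N$, so $q\ge8$. This proves (2).

Let $N=n+1$. By Lemma \ref{levelt}, $A$ modulo $2$ has minimal polynomial $(X-1)^n$. Its order is therefore the least power $2^m\ge n$. A permutation of order $2^m$ has a cycle of length $2^m$. So a symmetric group can occur only if $2^m=n$ or $2^m=n+2$. In all other cases $\MD_\la=\Or(Q_\la)$, and $\lceil n/4\rceil$ is even exactly when $n\equiv0,6\bmod8$.

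Suppose $n=2^m$. Then $(1-X)^N\equiv(1+X)(1+X^{N-1})\bmod2$, so $c_k$ is odd only for $k=\pm1$. Let $\epsilon_i$, $i\in\Z/N\Z$, be the standard basis of $\F_2^{n+1}$. The map $v_i\mapsto\epsilon_i+\epsilon_{i+1}$ is an isometry from $L/2L$ onto the standard representation of $S_{n+1}$. It carries $\tau_i$ to the transposition $(i\ \,i+1)$.

Suppose $n+2=2^m$. Then $(1-X)^N\equiv1+X+\dots+X^N\bmod 2$, so $c_k$ is odd for all $k\ne0$. Add a further basis vector $\epsilon_\infty$. The map $v_i\mapsto\epsilon_i+\epsilon_\infty$ is an isometry onto the standard representation of $S_{n+2}$, and it carries $\tau_i$ to $(i\ \infty)$.

In both cases the transpositions generate the symmetric group. \qed

\section{The Dwork family II: primes not dividing $N$}\label{DFII}

Let $\G_p$ be the closure of $\G$ in $\Sp(L\otimes\Z_p)$. The map $s\mapsto\tau_i^s=1+s\,v_i\otimes v_i$ extends continuously to $\widehat\Z=\prod\Z_p$. So the closure of $\G$ in $\Sp(L\otimes\widehat\Z)$ contains the element which is $\tau_i$ at $p$ and $1$ elsewhere. Therefore
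\begin{equation}\label{product}
\text{the closure of $\G$ in $\Sp(L\otimes\widehat\Z)$ is }\prod_p\G_p.
\end{equation}

In the rest of this section $p\nmid N$. Then $p$ is unramified in $\cO$, and $L/pL=\bigoplus_{\la\mid p}\bL_\la$. Let $K_j$ be the principal congruence subgroup of level $p^j$. For $j\ge1$, the map $1+p^jY\mapsto Y$ identifies $K_j/K_{j+1}$ with
$$\fs=\bigoplus_{\la\mid p}\fs_\la,\qquad\fs_\la=(\bL_\la\otimes\bL_\la)^-.$$
For $p=2$ there is an $\cO$-linear map $\wQ:\fs\to\cO/2\cO$ with
$$\wQ(w\otimes w)=Q(w),\qquad\wQ(u\cdot w)=\pr uw.$$
It is the restriction of $u\otimes w\mapsto\pr{(1-B)^{-1}u}{w}$.

We recall some facts about $\Or(Q_\la)$ for even $q\ge8$ (see \cite[Chapters 11 and 12]{Ta}). The Dickson invariant $\Or(Q_\la)\to\Z/2\Z$ is non-trivial on each $\tau_w$ with $Q_\la(w)=1$. Its kernel $\Omega_\la$ is non-abelian simple, except for $\Or_4^+(k_\la)\simeq\SL_2(k_\la)\wr\Z/2\Z$. In all cases $\Omega_\la$ is perfect and lies in every non-trivial normal subgroup of $\Or(Q_\la)$.

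\subsection{Independence of the primes above $p$}

\begin{prop}\label{indep}
If $p$ is odd, then $\G$ maps onto $\prod_{\la\mid p}\Sp(\bL_\la)$. If $N>n+1$, then the image of $\G$ in $\prod_{\la\mid2}\Or(Q_\la)$ consists of the elements whose components have equal Dickson invariants.
\end{prop}
\begin{proof}
Let $\la\ne\la'$ lie above $p$, and put $G=\MD_\la$ and $G'=\MD_{\la'}$. These groups have the same order. The kernel of $\G\to G$ maps to a normal subgroup of $G'$. We claim that this subgroup contains $[G',G']$.

Suppose not. Then it is central, and we obtain an isomorphism $\phi:G/Z(G)\to G'/Z(G')$ compatible with the maps from $\G$. We will produce a field isomorphism $\sigma:k_\la\to k_{\la'}$ which carries $g\bmod\la$ to $g\bmod\la'$. This contradicts Lemma \ref{separate}.

Let $p$ be odd. Then $\phi$ is induced by a semilinear similitude relative to some $\sigma$ \cite[Chapter IV]{Di}. By Lemma \ref{model}(1), $\phi$ carries $B$ to $B$. So $\sigma(B\bmod\la)$ is conjugate to $\pm B\bmod\la'$. The sign is $+$ because $B$ has odd order.

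Let $p=2$. The centers are trivial. By Witt's theorem the conjugates of $\tau_0$ in $G$ are the $\tau_w$ with $Q_\la(w)=1$, and $\tau_w$ determines $w$. So $\phi(\tau_w)=\tau_{w'}$ defines a $\phi$-equivariant bijection $w\mapsto w'$ between the vectors of norm $1$, and it sends $v_i$ to $v_i$. We have $\pr wu=0$ if and only if $\tau_w$ and $\tau_u$ commute. By Witt's theorem, all pairs $(w,u)$ with a given non-zero value of $\pr wu$ are conjugate. Hence there is a map $\sigma$, vanishing exactly at $0$, with $\pr{w'}{u'}=\sigma(\pr wu)$.

Every triple $(a,b,c)\in k_\la^3$ equals $(\pr wu,\pr wx,\pr xu)$ for some vectors $w,u,x$ of norm $1$. Indeed, consider the ternary quadratic form with these values on a basis, and divide by the singular vectors in its radical. The quotient embeds in the space $xy+z^2$, which embeds in $\bL_\la$. Now $\pr{\tau_xw}{u}=a+bc$, so
$$\sigma(a+bc)=\sigma(a)+\sigma(b)\sigma(c)\qquad(a,b,c\in k_\la).$$
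Thus $\sigma$ is a field isomorphism. It carries $c_k\bmod\la$ to $c_k\bmod\la'$, and by (\ref{series}) it does the same for $g$. This proves the claim.

By the claim and its symmetric version, $[\G,\G]$ maps onto the product of any two of the perfect groups $[\MD_\la,\MD_\la]$. A subgroup of a finite product of finite perfect groups which maps onto each product of two factors is the whole product \cite[Lemma 5.2.2]{Ri}. This settles the case of odd $p$. For $p=2$ it remains to note that each $\tau_i$ has Dickson invariant $1$ at every $\la$.
\end{proof}

\subsection{A character of level four}
Let $N>n+1$ and $\la\mid2$. Let $\Theta_\la$ and $\Theta_\la^0$ be the inverse images of $\Or(Q_\la)$ and $\Omega_\la$ in $\Sp(L_\la)$. Then $\Theta=\prod_{\la\mid 2}\Theta_\la$.

\begin{prop}\label{character}
There is a unique homomorphism $\psi_\la:\Theta_\la\to\cO_\la/4\cO_\la$ such that $\psi_\la(\tau_0)=1$ and $\psi_\la(1+2Y)=2\wQ(Y)$ whenever $1+2Y\in\Sp(L_\la)$. Its image is $(\Z+2\cO_\la)/4\cO_\la$. We put $\psi=(\psi_\la)_{\la\mid2}$.
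\end{prop}
\begin{proof}
Uniqueness holds because $\Omega_\la$ is perfect. We first construct a homomorphism $\chi:\Theta_\la^0\to k_\la$ with $\chi(1+2Y)=\wQ(Y)$.

Suppose that $Q_\la$ has sign $+$. Choose symplectic coordinates $(x,y)\in\cO_\la^{n/2}\times\cO_\la^{n/2}$ with $Q_\la={}^txy\bmod2$. Let $\mathcal P$ be the group of
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Theta_\la$ with $c\equiv0\bmod2$. It is the stabilizer of a maximal totally singular subspace of $\bL_\la$. So it lies in $\Theta_\la^0$, and its index there is the number of such subspaces in one family. This number is $\prod_{i=1}^{n/2-1}(q^i+1)$, which is odd.

For $\gamma\in\mathcal P$ we have
$$\gamma=\begin{pmatrix}1&0\\ca^{-1}&1\end{pmatrix}\begin{pmatrix}a&0\\0&{}^ta^{-1}\end{pmatrix}\begin{pmatrix}1&a^{-1}b\\0&1\end{pmatrix}$$
with $ca^{-1}$ and $a^{-1}b$ symmetric. The first two factors preserve $Q_\la$, hence so does the third. This means that $D=a^{-1}b$ has even diagonal. For a second element $\gamma'\in\mathcal P$ put $D'=c'a'^{-1}$, so that $D'\equiv0\bmod2$. The upper left block of $\gamma\gamma'$ is $a(1+DD')a'$, and
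$$\det(1+DD')\equiv1+\sum_iD_{ii}D'_{ii}+2\sum_{i<j}D_{ij}D'_{ij}\equiv1\bmod4.$$
So $\gamma\mapsto\det a$ is a homomorphism from $\mathcal P$ to $(\cO_\la/4)^\times\simeq k_\la^\times\times k_\la$, where $s\in k_\la$ corresponds to $1+2s$. Let $\chi_{\mathcal P}$ be its second component.

The value $\chi_{\mathcal P}(1+2Y)$ is the trace of the upper left block of $Y$ modulo $2$. For $Y=w\otimes w$ this is $Q_\la(w)$. Such tensors span $\fs_\la$, so $\chi_{\mathcal P}(1+2Y)=\wQ(Y)$. Let $\chi$ be the transfer of $\chi_{\mathcal P}$ to $\Theta_\la^0$. The elements $1+2Y$ form a normal subgroup contained in $\mathcal P$, and $\wQ$ is invariant under conjugation. Therefore
$$\chi(1+2Y)=[\Theta_\la^0:\mathcal P]\,\wQ(Y)=\wQ(Y).$$

If $Q_\la$ has sign $-$, we make this construction over the unramified quadratic extension of $\cO_\la$ and restrict to $\Theta^0_\la$. Taken modulo $k_\la$, the result factors through the perfect group $\Omega_\la$. So its values lie in $k_\la$.

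Since $\Omega_\la$ is perfect, $\chi$ is unique, and hence it is invariant under conjugation by $\Theta_\la$. Also $\chi(\tau_0^2)=Q_\la(v_0)=1$. Therefore $\psi_\la(\gamma\tau_0^j)=2\chi(\gamma)+j$, for $\gamma\in\Theta_\la^0$ and $j\in\Z$, is a well-defined homomorphism with the required properties.
\end{proof}

\subsection{A group theoretic argument}

\begin{lem}\label{span}
Let $N>n+1$ and $\la\mid2$. The differences $w\otimes w-w'\otimes w'$ with $Q_\la(w)=Q_\la(w')=1$ generate $\fs_\la\cap\ker\wQ$ as an additive group.
\end{lem}
\begin{proof}
Let $H\subset\ker\wQ$ be the group which they generate, and let $u$ be a singular vector. Choose a non-degenerate plane orthogonal to $u$, and a vector $w$ of norm $1$ in it. The rotation group $C$ of the plane has odd order $q\pm1$ and fixes no non-zero vector. So $\sum_{\gamma\in C}\gamma w=0$, and
$$u\otimes u=\sum_{\gamma\in C}\big((\gamma w+u)\otimes(\gamma w+u)-\gamma w\otimes\gamma w\big)\in H.$$
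Every scalar is a square, so these tensors $u\otimes u$ generate a $k_\la$-subspace $H'\subset H$.

Let $e,e'$ be a hyperbolic pair, and let $x$ be orthogonal to both. For $s\in k_\la$ the vector $e+sx+s^2Q_\la(x)e'$ is singular. Hence
$$s\,(e\cdot x)+s^2\big(x\otimes x+Q_\la(x)\,e\cdot e'\big)+s^3Q_\la(x)\,x\cdot e'\in H'.$$
Taking three distinct non-zero values of $s$, we see that $e\cdot x$ and $x\otimes x+Q_\la(x)\,e\cdot e'$ lie in $H'$. By symmetry so does $e'\cdot x$. Thus $H'+k_\la\,e\cdot e'=\fs_\la$. As $\wQ(e\cdot e')=1$, the lemma follows.
\end{proof}

\subsection{A proof of Theorem \ref{main2}}
The product decomposition is (\ref{product}). For $j\ge1$ let $\fh_j\subset\fs$ be the image of $\G_p\cap K_j$. It is an additive subgroup. Since $\G_p$ is closed, it contains $K_{j_0}$ as soon as $\fh_j=\fs$ for all $j\ge j_0$. Let $\Delta\subset L/pL$ be the $\G$-orbit of $v_0$. It contains all the $v_i$ by Lemma \ref{model}(1). The conjugates of $\tau_0^{p^j}$ show that
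\begin{equation}\label{squares}
w\otimes w\in\fh_j\qquad(w\in\Delta,\ j\ge1).
\end{equation}

(1) By Proposition \ref{indep}, $\Delta$ consists of the vectors all of whose components are non-zero. Varying one component, we get $w\otimes w-w'\otimes w'\in\fh_j$ for all non-zero $w,w'\in\bL_\la$. Applying this to $w+u$ and $w-u$ gives $u\cdot w\in\fh_j$ for independent $u,w\in\bL_\la$. These tensors generate $\fs_\la$. Hence $\G_p\supset K_1$, and (1) follows from Proposition \ref{indep}.

(2) Join $u,w\in\Delta$ by an edge if $\pr uw=1$. In that case $u+w=\tau_wu$ lies in $\Delta$, so $u\cdot w\in\fh_j$ by (\ref{squares}). Now let $u=x_0,x_1,\dots,x_l=w$ be a shortest path with $l\ge2$. Then $u+x_1\in\Delta$ is joined to $x_2$, and $u\cdot w=(u+x_1)\cdot w-x_1\cdot w$. By induction on $l$ we get $u\cdot w\in\fh_j$. All the $v_i$ lie in one component of the graph, because $c_1=-N$ is odd. So $\fh_j$ contains all $v_i\otimes v_i$ and all $v_i\cdot v_{i'}$. Hence $\fh_j=\fs$ and $\G_2\supset K_1$.

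(3) The $\tau_i$ are conjugate under $B\in\Theta$, so $\psi(\tau_i)=1$ for all $i$. As $\psi$ is trivial on $K_2$, we get $\G_2\subset\psi^{-1}(\Z/4\Z)$. The Dickson invariant at $\la$ is $\psi_\la$ modulo $2$. So by Proposition \ref{indep} the two groups have the same image modulo $2$. It remains to show that $\fh_1\supset\wQ^{-1}(\F_2)$ and that $\fh_j=\fs$ for $j\ge2$.

The group $\Omega_\la$ is transitive on the vectors of norm $1$, because $\Or(Q_\la)$ is transitive on them and $\tau_w$ fixes $w$. By Proposition \ref{indep}, $\Delta=\{w\mid Q(w)=1\}$. Varying one component and using Lemma \ref{span}, we get $\fh_j\supset\ker\wQ$. Together with $v_0\otimes v_0\in\fh_j$, this gives $\fh_j\supset\wQ^{-1}(\F_2)$ for all $j\geq 1$.

For $j\ge2$, group commutators give $\fh_j\supset[\fh_1,\fh_{j-1}]$. For a hyperbolic pair $e,e'$ in $\bL_\la$ and $s\in k_\la$, it follows that $\fh_j$ contains
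$$[s\,e\otimes e,\ e'\otimes e']=s\,e\cdot e'.$$
The value of $\wQ$ on this element is $s$. Hence $\fh_j=\fs$, and $\G_2=\psi^{-1}(\Z/4\Z)$.

The image of $\psi$ has $2^{r+\varphi(N)/2}$ elements, and $[\Sp_n(k_\la):\Or^\ve_n(k_\la)]=\frac12(q^n+\ve q^{n/2})$. This gives the index. Finally $\psi(K_1)=2\cO/4\cO$ is not contained in $\Z/4\Z$, so $\G_2\not\supset K_1$. \qed

\section{The Dwork family III: primes dividing $N$}\label{DFIII}

In this section $N=n+1$. Then $L=\wL/\Z\delta$ with $\delta=\sum_ie_i$. The dual lattice $L^\vee$ is the ideal $(1-X)$ of $\Z[X]/(X^N-1)$, and the map $L\to L^\vee$ is multiplication by $P=(1-X)f$. Hence
\begin{equation}\label{disc}
L^\vee/L\simeq\Z[X]/(f,g),\qquad[L^\vee:L]=g(1)^n=N^n.
\end{equation}
By the normal form for alternating matrices, there is a self-dual lattice $\Lambda$ with $L\subset\Lambda\subset L^\vee$. Each $\tau_i-1$ maps $L^\vee$ into $L$, so $\G\subset\Sp(\Lambda)\simeq\Sp_n(\Z)$. This is the embedding meant in Theorem \ref{main3}. The result does not depend on the choice of $\Lambda$.

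Fix $p\mid N$ and write $N=dM$ with $d=p^a$ and $p\nmid M$. Until the end of the proof of Theorem \ref{main3}, the symbols $\wL$, $L$ and $\Lambda$ denote the $p$-adic completions.

\subsection{A ring containing the monodromy}
Let $o(k)=N/\gcd(N,k)$ be the order of $k$ in $\Z/N\Z$. The identity $\binom Nk=\frac Nk\binom{N-1}{k-1}=\frac Nk\prod_{l=1}^{k-1}\frac{N-l}{l}$ shows that
\begin{equation}\label{binom}
o(k)\mid c_k\ \text{ for all }k,\qquad\ord_p(c_k)=\ord_p(o(k))\ \text{ for }0<k<d.
\end{equation}
Since also $o(k+l)$ divides $o(k)o(l)$, the module
$$\wI=\bigoplus_{i,j}o(i-j)\Z_p\,e_i\otimes e_j$$
is a $*$-stable subring of $\wL\otimes\wL$. It has ideals $\wI_s=\wI\cap p^s(\wL\otimes\wL)$ with $\wI_s\wI_{s'}\subset\wI_{s+s'}$. Let $I$ and $I_s$ be their images in $L\otimes L\subset\End(\Lambda)$. Clearly $\G_p\subset U(I)$, and Theorem \ref{main3} asserts equality.

\begin{lem}\label{kernel}
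Let $Z=\delta\otimes\wL+\wL\otimes\delta$ be the kernel of $\wL\otimes\wL\to L\otimes L$. Then $\wI\cap Z=dZ$. In particular $\wI/\wI_1\simeq I/I_1$.
\end{lem}
\begin{proof}
An element of $Z$ has coefficients $x_i+y_j$. If it lies in $\wI$, then $d$ divides $x_i+y_j$ whenever $i\not\equiv j\bmod p$. If $i\equiv j\bmod p$, choose $k,l$ such that $i,k,l$ are distinct modulo $p$, which is possible as $p\geq3$. Then $d$ divides
$$x_i+y_j=(x_i+y_k)-(x_l+y_k)+(x_l+y_j).$$
As $Z$ is a direct summand, the element lies in $dZ$. The converse is clear.
\end{proof}

For $r\in\Z/d\Z$ let $E_r\subset\wL/p\wL$ be the span of the $e_i$ with $i\equiv r\bmod d$. We have $(1-X)^N\equiv(1-X^d)^M\bmod p$. So the $E_r$ are mutually orthogonal, and each is isometric to the space $E$ of the next lemma. Moreover
$$\wI/\wI_1=\prod_rE_r\otimes E_r.$$

\begin{lem}\label{block}
Let $E$ be the $\F_p$-vector space with basis $e_0,\dots,e_{M-1}$ and the alternating form given by $\pr{e_i}{e_j}=(-1)^{j-i}\binom M{j-i}$ for $i<j$. Put $\delta_E=\sum e_i$. Then $U(E\otimes E)$ is generated by the $\tau_{e_i}$, has order $z_p(M)p^{M(M+1)/2}$, and is transitive on $E\setminus\F_p\delta_E$.
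\end{lem}
\begin{proof}
For $M=1$ the group is $1+\F_p\,e_0\otimes e_0$. Let $M\ge3$, and let $G$ be the subgroup generated by the $\tau_{e_i}$. As in Section \ref{lattice}, the radical of $E$ is $\F_p\delta_E$. Put $W=E/\F_p\delta_E$. Then $G$ maps onto $\Sp(W)$. For $M\ge5$ this is the odd case of Section \ref{DFI}, applied in degree $M$. For $M=3$ it holds because two non-commuting transvections generate $\SL_2(\F_p)$.

For $Y\in\delta_E\otimes E+E\otimes\delta_E$ we have $YY^*=Y^*Y=0$. So the kernel $H$ of $U(E\otimes E)\to\Sp(W)$ consists of the $p^M$ elements $h(x)=1+x\cdot\delta_E$ with $x\in E$. They satisfy
$$h(x)h(y)=h\big(x+y+\tfrac12\pr yx\delta_E\big),\qquad h(x)u=u+\pr ux\delta_E.$$
This gives the order and the transitivity. It remains to show that $G\supset H$.

The image of $G\cap H$ in $W$ is stable under $\Sp(W)$, so it is $0$ or $W$. If it is $W$, then commutators give $h(\F_p\delta_E)\subset G$, and we are done. Suppose it is $0$. Then $G\cap H$ acts trivially on $E$, so $G$ acts on $E$ through $\Sp(W)$. The $(-1)$-eigenspace $E'$ of the central element $-1\in\Sp(W)$ is a $G$-stable complement of $\F_p\delta_E$. For each $i$ there is $x\in E'$ with $\pr x{e_i}\ne0$, and then $\tau_{e_i}x-x\in E'$ gives $e_i\in E'$. This is absurd.
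\end{proof}

\begin{prop}\label{wild}
We have $\G_p=U(I)$, and $[U(I):U(I_1)]=z_p(M)^d\,[I^-:I_1^-]$.
\end{prop}
\begin{proof}
Let $\wG\subset U(\wI)$ be the closed subgroup generated by the $\tau_{e_i}$. It maps onto $\G_p$. By Lemmas \ref{kernel} and \ref{block} it maps onto
$$U(I/I_1)=\prod_rU(E_r\otimes E_r).$$
This proves the second assertion, since $[I^-:I_1^-]=p^{dM(M+1)/2}$.

For $s\ge1$, the group $U(I_s)/U(I_{s+1})$ embeds in $(I_s/I_{s+1})^-$. The latter is a quotient of $(\wI_s/\wI_{s+1})^-$, because $p$ is odd. So it suffices to show that the image $\fh$ of $\wG\cap U(\wI_s)$ in $(\wI_s/\wI_{s+1})^-$ is the whole group.

The number $b(r,r')=\ord_p(o(r-r'))$ depends only on $r,r'$ modulo $d$. Division by $p^s$ identifies $\wI_s/\wI_{s+1}$ with the sum of the $E_r\otimes E_{r'}$ with $b(r,r')\le s$. By conjugation, the additive group $\fh$ is stable under $\prod_rU(E_r\otimes E_r)$, where each factor acts only on its own $E_r$.

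The element $\tau_{e_i}^{p^s}$ gives $e_i\otimes e_i\in\fh$. If $i\ne j$ and $i\equiv j\bmod d$, then $M\ge3$, and $e_i+e_j$ lies in the orbit of $e_i$ by Lemma \ref{block}. So $e_i\cdot e_j\in\fh$.

Now let $r\ne r'$ and $b=b(r,r')\le s$. Note that $b\ge1$. Choose $i\equiv r$ and $j\equiv r'$ with $0<j-i<d$. By (\ref{binom}), $c=\pr{e_i}{e_j}$ has valuation $b$. Put $Y=p^{s-b}e_i\otimes e_i$ and $Y'=e_j\otimes e_j$. The commutator of $1+Y$ and $1+Y'$ lies in $\wG$ and equals
$$1+(YY'-Y'Y)(1-Y)(1-Y')\equiv1-p^{s-b}c\;e_i\cdot e_j\mod\wI_{s+1}.$$
Indeed, multiplying $e_i\cdot e_j$ by $Y$ or $Y'$ produces a further factor $c$. So $e_i\cdot e_j\in\fh$. The orbit of $e_i$ spans $E_r$, the orbit of $e_j$ spans $E_{r'}$, and the two factors act independently. Hence $E_r\cdot E_{r'}\subset\fh$. We have now obtained all symmetric tensors.
\end{proof}

\subsection{A proof of Theorem \ref{main3}}
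By (\ref{product}), Theorem \ref{main2} and Proposition \ref{wild}, it remains to compute $[\Sp(\Lambda):U(I)]$.

Let $J$ be an open $*$-stable subring of $p\,\End(\Lambda)$. The Cayley transform $Y\mapsto(1+Y)(1-Y)^{-1}$ is a bijection $J^-\to U(J)$. It preserves congruences modulo each $p^s\End(\Lambda)$, and so does its inverse. Applying this to $p\,\End(\Lambda)$ and to $I_1$ gives
$$[U(p\,\End(\Lambda)):U(I_1)]=[p\,\End(\Lambda)^-:I_1^-].$$
Also $\sharp\Sp_n(\F_p)=z_p(N)\,[\End(\Lambda)^-:p\,\End(\Lambda)^-]$. With Proposition \ref{wild} we obtain
$$[\Sp(\Lambda):\G_p]=\frac{z_p(N)}{z_p(M)^d}\,[(\Lambda\otimes\Lambda)^-:I^-].$$

By (\ref{disc}) we have $[\Lambda:L]=d^{n/2}$, so
$$[(\Lambda\otimes\Lambda)^-:(L\otimes L)^-]=[\Lambda:L]^{n+1}=d^{Nn/2}.$$
For $1\le k\le n/2$ there are $N$ unordered pairs $\{i,j\}$ with $i-j=\pm k$. So $[(\wL\otimes\wL)^-:\wI^-]$ is the $p$-part of $\prod_{k=1}^{n/2}o(k)^N$. The module $Z^-=\delta\cdot\wL$ has rank $N$, so Lemma \ref{kernel} gives
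$$[(L\otimes L)^-:I^-]=d^{-N}[(\wL\otimes\wL)^-:\wI^-].$$
Altogether $[(\Lambda\otimes\Lambda)^-:I^-]$ is the $p$-part of
$$N^{Nn/2-N}\prod_{k=1}^{n/2}o(k)^N=\Bigg(\frac{N^{N-2}}{\prod_{k=1}^{n/2}\gcd(N,k)}\Bigg)^N.$$
Taking the product over $p\mid N$ completes the proof. \qed

\begin{rmk}\label{quintic}
For $N=5$ the index is $6\cdot5^{15}(1-5^{-2})(1-5^{-4})=2^8\cdot3^3\cdot5^9\cdot13$. The group $\G$ acts trivially on $L^\vee/L$, and by (\ref{disc}) the element $B$ does not. So the closure of the hypergeometric group $\langle A,B\rangle$ contains that of $\G$ with index $5$. This agrees with the index $2^8\cdot3^3\cdot5^8\cdot13$ computed for the hypergeometric group in \cite[Section 4, No.~107]{DFH}.
\end{rmk}

\section{Galois representations}\label{GR}

We prove Theorem \ref{main4}. Let $V_\la$ be the smooth $\cO_\la$-sheaf on $T_0/K$ corresponding to $V_B$ (see \cite[Section 2.2]{Y}). Its pairing takes values in a Tate twist, which is trivial modulo $\la$ because $\la\mid2$.

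\subsection{The trinomials}
We begin with (2). Let $\nu=\deg F_t$. In both cases $F_t$ has a multiple root only if $t^N=1$. So its roots form a finite \'etale cover of $T_0/\Q$. Let $\mathcal H$ be the smooth $\F_2$-sheaf obtained from this cover and the standard representation of $S_\nu$.

For $t\ne0$, substitute $x=tu$ in the first case and $x=t/u$ in the second. The equation $F_t(x)=0$ becomes
$$t^N=\frac1{u^n(N-nu)}\qquad\text{and}\qquad t^N=u^N(N+1-Nu),$$
respectively. Each right-hand side defines a cover of degree $\nu$ of $\mathbb{P}^1\setminus\{0,1,\infty\}$. In it $\gamma_0$ acts as an $N$-cycle and $\gamma_1$ as a transposition. The element $\gamma_\infty$ acts as an $n$-cycle in the first case and as an $(n+2)$-cycle in the second.

The length of the last cycle is a power of $2$. So in the standard representation $\gamma_\infty$ has characteristic polynomial $f$ modulo $2$. Also $\gamma_0^{-1}$ has characteristic polynomial $g$ modulo $2$, and $\gamma_1$ is a transvection. By Lemma \ref{levelt} and the proof of Lemma \ref{model}(3), the sheaves $\mathcal H$ and $V_2/2V_2$ are isomorphic on $T_0(\C)\setminus\{0\}$. Hence they are isomorphic on $T_0/\overline\Q$.

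They are absolutely irreducible there, and $\F_2^\times$ is trivial, so the isomorphism is unique. It is therefore fixed by $G_\Q$ and descends to $T_0/\Q$. Taking the fiber at $t$ gives (2).

\subsection{The arithmetic monodromy}
The group $\pi_1(T_0/K)$ acts on $\bL_\la$. It preserves the pairing and normalizes $\MD_\la$. By the uniqueness in Proposition \ref{quad}, it preserves $Q_\la$. So its image is $\MD_\la$ whenever $\MD_\la=\Or(Q_\la)$. In the symmetric cases the same conclusion follows from the isomorphism $\mathcal H\simeq V_2/2V_2$. Specialization and Hilbert's irreducibility theorem now give (1).

For (3), the image of $\pi_1(T_0/\Q)$ in $\GSp_n(\Z_2)$ contains $\G_2$ and reduces to $\MD_{(2)}$ modulo $2$. Its multiplier is the $(1-n)$-th power of the cyclotomic character, which maps onto $\Z_2^\times$ because $n$ is even. By Theorem \ref{main2}(2), this image is the full inverse image of $\MD_{(2)}$. It is a compact $2$-adic Lie group, and for such groups the specialization at $t$ has the same image for all $t$ outside a thin set \cite[Section 10.6]{Se}. \qed

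\end{document}
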